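\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem{facts}[equation]{Facts}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Nu}{\mathcal N}
\newcommand{\Me}{\mathcal M}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\on}{\mathord\upharpoonright}
\newcommand{\forces}{\Vdash}
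\newcommand{\Rel}[1]{\mathrel{\mathrm R_{#1}}}

\title{Cicho\'n's maximum in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the consistency of
\[
\aleph_1<\add(\Nu)<\cov(\Nu)<\bb<\non(\Me)<\cov(\Me)<\dd<\non(\Nu)<\cof(\Nu)<2^{\aleph_0}.
\]
The forcing is a single finite support iteration, indexed by the product of the
desired values, and it is analyzed by permuting indices. The proof needs no large
cardinals, no elementary submodels, no theory of good iterations, and no GCH.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Cicho\'n's diagram}
How many points must a set of reals have if it is not to be Lebesgue null?
The least possible number is called $\non(\Nu)$. It is uncountable and at most
$2^{\aleph_0}$, so the Continuum Hypothesis determines it. The axioms of ZFC alone
do not.

Here are some related numbers. For an ideal $\mathcal I$ on the reals,
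\begin{itemize}
\item $\add(\mathcal I)$ is the least size of a subfamily of $\mathcal I$ whose union
is not in $\mathcal I$,
\item $\cov(\mathcal I)$ is the least size of a subfamily of $\mathcal I$ covering
the reals,
\item $\non(\mathcal I)$ is the least size of a set of reals that is not in $\mathcal I$,
\item $\cof(\mathcal I)$ is the least size of a $\subseteq$-cofinal subfamily of $\mathcal I$.
\end{itemize}
We write $\Nu$ for the null ideal and $\Me$ for the meager ideal. The least sizes of an
unbounded and of a cofinal subset of $\omega^\omega$, ordered by eventual domination,
are called $\bb$ and $\dd$. Cicho\'n's diagram records the provable inequalities, with
arrows pointing towards the larger number (see~\cite{BJ}):
\[
\xymatrix@=2.5ex{
 & \cov(\Nu)\ar[r] & \non(\Me)\ar[r] & \cof(\Me)\ar[r] & \cof(\Nu)\ar[r] & 2^{\aleph_0}\\
 & & \bb\ar[r]\ar[u] & \dd\ar[u] & & \\
\aleph_1\ar[r] & \add(\Nu)\ar[r]\ar[uu] & \add(\Me)\ar[r]\ar[u] & \cov(\Me)\ar[r]\ar[u]
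 & \non(\Nu)\ar[uu] &
}
\]
Since $\add(\Me)=\min(\bb,\cov(\Me))$ and $\cof(\Me)=\max(\dd,\non(\Me))$, the diagram
has room for at most ten values. Goldstern, Kellner and Shelah~\cite{GKS} showed that
ten can be attained. We give a new proof of their theorem, in the following form.

\begin{theorem*}
Let $\aleph_1\le\lambda_1\le\dots\le\lambda_8\le\lambda_9$ be cardinals such that
$\lambda_1,\dots,\lambda_8$ are regular and $\lambda_9^{\aleph_0}=\lambda_9$. Then some
ccc forcing gives the values $\lambda_1,\dots,\lambda_9$, respectively, to
\[
\add(\Nu),\ \cov(\Nu),\ \bb,\ \non(\Me),\ \cov(\Me),\ \dd,\ \non(\Nu),\ \cof(\Nu),\ 2^{\aleph_0}.
\]
\end{theorem*}

In~\cite{GKS} the $\lambda_n$ are all regular, GCH holds, and there are four strongly
compact cardinals in prescribed positions among the $\lambda_n$. The first two
assumptions give $\lambda_9^{\aleph_0}=\lambda_9$, so the main theorem of~\cite{GKS} is
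a special case.

\subsection*{Earlier proofs}
The earlier proofs known to us have two stages. The first is an iteration that
separates the left half of the diagram. It keeps $\add(\Nu)$ and $\cov(\Nu)$ small by
the theory of good iterations~\cite{JS,Br,Ka}. It keeps $\bb$ small by ultrafilter
limits, which were introduced by Goldstern, Mej\'ia and Shelah~\cite{GMS} and adapted to
matrix iterations by Brendle, Cardona and Mej\'ia~\cite{BCM}.

The second stage transforms this forcing so as to separate the right half as well.
In~\cite{GKS,BCM} this is done with Boolean ultrapowers. Goldstern, Kellner, Mej\'ia and
Shelah~\cite{GKMS} removed the large cardinals: they run the first stage with auxiliary
values above $\lambda_9$, and then intersect the forcing with the unions of eight chains
of elementary submodels and with one more submodel. This gives the theorem above under
GCH (which, as they remark, can be weakened). Their proof is the simplest one we are
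aware of; expositions can be found in~\cite{CM,notes}.

\subsection*{One step instead of two}
The computations in~\cite{GKMS,CM} show that each pair of dual characteristics ends up
being governed by a finite product of the $\lambda_n$. We take such a product as the
index set of the iteration from the start.

There are four dual pairs, and the $i$-th is meant to get the values
$(\lambda_i,\lambda_{9-i})$. Each pair has its standard ccc forcing. At an index $x$, the
$i$-th forcing is allowed to see only those earlier indices that do not exceed $x$ in the
coordinates $i,\dots,9-i$. Half of the required inequalities follow at once.

For the other half, we provide many interchangeable copies of each index, and we
express ``seeing only a set $w$ of indices'' as invariance under the permutations of
copies that fix $w$. If a condition forces that some real bounds a Cohen real which it
should not bound, then we copy that condition infinitely often, and the copies
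contradict each other. This one argument replaces both the theory of good iterations and
the whole second stage. Besides basic forcing theory, we quote only the classical
combinatorial descriptions of $\add(\Nu)$, $\cof(\Nu)$, $\non(\Me)$ and $\cov(\Me)$.

Several ingredients are borrowed. Iterations along partial orders and grids go back to
Hechler~\cite{He} and to Blass and Shelah~\cite{BS}; see also~\cite{FFMM}. Iterands with
restricted memory occur in~\cite{JS,Br,Sh,GMS}, and permutation arguments are familiar
from symmetric models. The two kinds of witnesses are those called $\mathsf{COB}$ and
$\mathsf{LCU}$ in~\cite{GKS}. The counting in Lemma~\ref{lem:finite} is the idea behind
the preservation results of~\cite{JS,Ka,Br}. Lemma~\ref{lem:infinite} is a version of the
matrix-of-ultrafilters argument of~\cite{BCM}, which builds on~\cite{Mi81,GMS}; we prove
it in full, by a recursion that does not separate successor and limit steps. What we
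believe to be new is the forcing itself and its analysis by copying.

\subsection*{Annotated Contents}
We assume familiarity with finite support (FS) ccc iterations. Stronger conditions are
smaller.

In Section~\ref{sec:forcing} we define the forcing $P$, and show that the characteristics
on the left become large enough and those on the right small enough.

In Section~\ref{sec:uniform} we prove two compatibility lemmas for $\Delta$-systems in $P$.

In Section~\ref{sec:main} we produce such $\Delta$-systems by copying a condition, which
gives the remaining inequalities and the theorem.

Section~\ref{sec:questions} lists some questions.

\section{The forcing}\label{sec:forcing}

The following is our only assumption on the ground model $V$.

\begin{assumption}\label{asm}
$\aleph_1\le\lambda_1\le\dots\le\lambda_8$ are regular, and
$\lambda_8\le\lambda_9=\lambda_9^{\aleph_0}$.
\end{assumption}

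\subsection{Four relations and five iterands}

A \emph{slalom} is a function $g:\omega\to[\omega]^{<\omega}$ with $|g(m)|\le m$ for
all $m$. For each $m$, let $(C^m_v)_{v\in\omega}$ enumerate the clopen subsets of
$2^\omega$ of measure at most $2^{-m}$.

\begin{definition}
For $i=1,2,3,4$ we define a space $Y_i$ and, for $g\in Y_i$ and $m\in\omega$, a set
$T_i(g,m)\subseteq\omega$:
\begin{itemize}
\item[1.] $Y_1$ is the set of slaloms, and $T_1(g,m)=g(m)$.
\item[2.] $Y_2=2^\omega$, and $T_2(g,m)=\{v: g\notin C^m_v\}$.
\item[3.] $Y_3=\omega^\omega$, and $T_3(g,m)=\{v: v\le g(m)\}$.
\item[4.] $Y_4=\omega^\omega$, and $T_4(g,m)=\{v: v\ne g(m)\}$.
\end{itemize}
For $f\in\omega^\omega$ we write $f\Rel i g$, and say that $g$ \emph{bounds} $f$, if
$f(m)\in T_i(g,m)$ for all but finitely many $m$. Let $\bb_i$ be the least size of a
subset of $\omega^\omega$ that is not bounded by a single $g\in Y_i$. Let $\dd_i$ be the
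least size of a subset of $Y_i$ containing a bound for each $f\in\omega^\omega$.
\end{definition}

\begin{fact}\label{fact:classical}
For $i=1,2,3,4$, the pair $(\bb_i,\dd_i)$ is, respectively,
\[
(\add(\Nu),\cof(\Nu)),\qquad(\cov(\Nu),\non(\Nu)),\qquad(\bb,\dd),\qquad(\non(\Me),\cov(\Me)).
\]
\end{fact}

The case $i=1$ is Bartoszy\'nski's characterization~\cite{Ba84}, see also
\cite[Sec.~5]{Bl}. The case $i=4$ is due to Miller and Bartoszy\'nski~\cite{Mi82,Ba87},
see \cite[2.4.1 and 2.4.7]{BJ}. The case $i=3$ is the definition. For $i=2$, note that
$f\Rel2 g$ says that $g$ avoids the null set $\limsup_m C^m_{f(m)}$. Every null set is
contained in one of this form: cover each of its points infinitely often by a sequence of
clopen sets of total measure at most $1$, and cut the sequence into suitable finite blocks.

The \emph{width} of a function $\varphi:\omega\to[\omega]^{<\omega}$ is
$\sup_m|\varphi(m)|$. Unions and inclusions of such functions are meant pointwise.

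\begin{definition}
We use the following Borel partial orders. Each is covered by countably many nonempty
Borel sets, called its \emph{pieces}.
\begin{itemize}
\item[0.] Cohen forcing $\QQ_0=\omega^{<\omega}$. The pieces are the singletons.
\item[1.] Localization forcing $\QQ_1$ consists of the slaloms of finite width, with
$\psi\le\varphi$ if $\psi\supseteq\varphi$. A piece is given by fixing a bound $k$ for
the width, and the restriction $\varphi\on 2k$.
\item[2.] Random forcing $\QQ_2$ consists of the closed subsets of $2^\omega$ of positive
measure (coded by trees), ordered by inclusion. For $s\in2^{<\omega}$, the conditions of
relative measure ${>}\frac12$ in $[s]$ form a piece. The pieces cover $\QQ_2$ by the
Lebesgue density theorem.
\item[3.] Hechler forcing $\QQ_3$ consists of the pairs $(s,\varphi)$ with
$s\in\omega^{<\omega}$ and $\varphi:\omega\to[\omega]^{<\omega}$. We set
$(t,\psi)\le(s,\varphi)$ if $t\supseteq s$, $\psi\supseteq\varphi$, and
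$t(m)\notin\varphi(m)$ whenever $|s|\le m<|t|$. A piece is given by fixing $s$.
\item[4.] Eventually different forcing $\QQ_4$ consists of those $(s,\varphi)\in\QQ_3$ for
which $\varphi$ has finite width, with the same order. A piece is given by fixing $s$ and
a bound $k$ for the width.
\end{itemize}
\end{definition}

These are all the properties of the $\QQ_i$ that we need:

\begin{lemma}\label{lem:iterands}
\begin{enumerate}[(a)]
\item For $i\ge1$, $\QQ_i$ adds an element of $Y_i$ that bounds every $f\in\omega^\omega$
of the ground model.
\item All pieces are linked. The pieces of $\QQ_3$ and $\QQ_4$ are centered.
\item If $J\ne\emptyset$ is finite and the conditions $(r_j)_{j\in J}$ lie in one piece of
$\QQ_2$, then for some $J'\subseteq J$ with $|J'|>|J|/2$ the $r_j$, $j\in J'$, have a
common extension.
\item If the conditions $(r_j)_{j\in\omega}$ lie in one piece of $\QQ_4$ and $U$ is an
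ultrafilter on $\omega$, then there is a condition $\lim_U r_j\in\QQ_4$ such that each
extension of it is compatible with $r_j$ for $U$-almost all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $i=2$ take the random real. For $i=1$ take the union of the generic filter; to a
condition $\varphi$ of width $k$ we can add $f(m)$ at every $m>k$. For $i=3,4$ take the
union of the first components; we can add $\{0,\dots,f(m)\}$, respectively $f(m)$, to
every $\varphi(m)$.

(b) For $\QQ_1$, $\QQ_3$ and $\QQ_4$ take the union of the $\varphi$'s. For $\QQ_2$ use (c).

(c) The sum of the characteristic functions of the $r_j$ has average ${>}|J|/2$ on $[s]$,
so it exceeds $|J|/2$ on a set of positive measure. As $J$ has only finitely many subsets,
one $J'$ with $|J'|>|J|/2$ has an intersection of positive measure.

(d) Write $r_j=(s,\varphi_j)$, with all widths at most $k$. Let $\varphi(m)$ be the set of
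$v$ that belong to $\varphi_j(m)$ for $U$-almost all $j$. Then $\varphi$ has width at
most $k$, and we set $\lim_U r_j=(s,\varphi)$. If $(t,\psi)\le(s,\varphi)$, then
$U$-almost all $j$ satisfy $t(m)\notin\varphi_j(m)$ for the finitely many $m$ with
$|s|\le m<|t|$. For these $j$, the condition $(t,\psi\cup\varphi_j)$ extends both
$(t,\psi)$ and $r_j$.
\end{proof}

\subsection{The iteration}

\begin{definition}\label{def:indices}
The set of \emph{indices} is
\[
I=\{0,1,2,3,4\}\times\lambda_1\times\dots\times\lambda_9 .
\]
Let $x=(x_0,x_1,\dots,x_9)\in I$.
\begin{itemize}
\item The \emph{type} of $x$ is $x_0$, and the \emph{cell} of $x$ is $(x_4,x_5)$. The set
$\lambda_4\times\lambda_5$ of cells is ordered coordinatewise. It is a well-founded
lattice.
\item $I_a$, $I_{<a}$ and $I_{\le a}$ are the sets of indices whose cell is equal to $a$,
${<}a$ and ${\le}a$, respectively. If $a$ is the cell of $x$, we also write $I_{<x}$ for
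$I_{<a}$. A set $K\subseteq I$ is \emph{closed} if $I_{<x}\subseteq K$ for all $x\in K$.
\item If $x$ has type $i\ge1$, its \emph{memory} is
\[
w_x=\{y\in I_{<x}:\ y_n\le x_n\text{ for all $n$ with }i\le n\le 9-i\}.
\]
If $x$ has type $0$, then $w_x=\emptyset$.
\item Two indices are \emph{twins} if they differ at most in the last coordinate.
$\Gamma$ is the group of permutations of $I$ that map each index to one of its twins, and
$\Gamma_x$ is the subgroup fixing $w_x$ pointwise.
\end{itemize}
\end{definition}

Twins have the same type, cell and memory. Each $w_x$ is closed under taking twins, so
$\Gamma_x$ is normal in $\Gamma$. If $x$ has type $4$, then $w_x=I_{<x}$. For the other
types $w_x$ is generally not closed.

We code all reals (including conditions of the $\QQ_i$) as subsets of $\omega$. A
\emph{countable name} is a countable set of pairs $(\check m,p)$ with $m\in\omega$ and $p$
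a condition. In a ccc forcing, every name for a real is equivalent to a countable one.

\begin{definition}\label{def:P}
By recursion on the cells we define the forcing $P$ and an action of $\Gamma$ on it. For
closed $K$, let $P_K$ be the set of conditions with domain contained in $K$. We write
$P_{<x}$, $P_{<a}$, $P_{\le a}$ for the obvious instances.
\begin{itemize}
\item A name $\tau$ is \emph{admissible at $x$} if it is a countable $P_{<x}$-name, and
$P_{<x}$ forces that $\tau\in\QQ_{x_0}$ and that $\pi\tau=\tau$ for each $\pi\in\Gamma_x$.
\item A condition is a finite partial function $p$ on $I$ such that $p(x)$ is admissible
at $x$ for each $x\in\dom(p)$.
\item $q\le p$ if $\dom(q)\supseteq\dom(p)$ and
$q\on I_{<x}\forces_{P_{<x}}q(x)\le p(x)$ for each $x\in\dom(p)$.
\item For $\pi\in\Gamma$, the condition $\pi p$ has domain $\pi''\dom(p)$, and
$(\pi p)(\pi x)=\pi(p(x))$. Here $\pi\tau=\{(\check m,\pi r):(\check m,r)\in\tau\}$.
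\end{itemize}
\end{definition}

By induction, $\le$ is a preorder, and each $\pi\in\Gamma$ is an automorphism of each
$P_{<a}$ and of $P$. The one point to check is that $\pi\tau$ is admissible at $\pi x$ if
$\tau$ is admissible at $x$. So let $\rho\in\Gamma_{\pi x}=\Gamma_x$. Then
$\pi^{-1}\rho\pi\in\Gamma_x$, so $\pi^{-1}\rho\pi\tau=\tau$ is forced, and hence so is
$\rho\pi\tau=\pi\tau$.

The \emph{support} of a condition $p$ is defined recursively as the union of $\dom(p)$
and the supports of the names $p(x)$. The support $\supp(\tau)$ of a countable name is
the union of the supports of the conditions occurring in it.

\begin{facts}\label{facts:basic}
Let $K$ be closed.
\begin{enumerate}[(a)]
\item Every restriction of a condition is a weaker condition, and $q\le p$ iff
$q\le p\on\{x\}$ for all $x\in\dom(p)$. If $q\le p$, then $q\on K\le p\on K$.
\item If $p\in P$, $r\in P_K$ and $r\le p\on K$, then $r\cup p\on(I\setminus K)$ extends
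both $r$ and $p$. So $P_K$ is a complete subforcing of $P$, and $p$ forces a Borel
statement about $P_K$-names iff $p\on K$ does.
\item Supports are countable, and conditions in $P_K$ have support contained in $K$. If
$\supp(\tau)\subseteq K$, then $\tau$ is a $P_K$-name. If $\pi\in\Gamma$ fixes
$\supp(\tau)$ pointwise, then $\pi\tau=\tau$.
\end{enumerate}
\end{facts}

Here (a) and (b) can be read off the definition of $\le$, since $I_{<x}\subseteq K$ for
$x\in K$, and (c) is an induction on the cells. Given a generic filter $G$, we write $V_K$
for $V[G\cap P_K]$, and similarly $V_{<x}$, $V_{<a}$, $V_{\le a}$.

Admissibility can be described by an intermediate model. The elements of the Boolean
completion of $P_{<x}$ that are fixed by $\Gamma_x$ form a complete subalgebra $B_x$. Let
$M_x\subseteq V_{<x}$ be the corresponding extension of $V$, and set
\[
Q_x=\QQ_{x_0}\cap M_x .
\]
So $Q_x$ is the forcing $\QQ_{x_0}$ as computed in $M_x$. For a name $\tau$ of a real,
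$\pi\tau=\tau$ is forced iff $\pi$ fixes all Boolean values $[\![m\in\tau]\!]$. Hence, once
we know that $P_{<x}$ is ccc, we get:
\begin{equation}\label{eq:adm}
\parbox{0.85\textwidth}{Up to forced equality, the names admissible at $x$ are exactly the
$B_x$-names for elements of $\QQ_{x_0}$.}
\end{equation}
By the maximum principle for $B_x$, we may therefore compute with admissible names inside
$M_x$ and name the result admissibly. Two more observations follow from
Facts~\ref{facts:basic}(c):
\begin{equation}\label{eq:memory}
\parbox{0.85\textwidth}{A countable name with support contained in $w_x$ names a real of
$M_x$. If $x$ has type $4$, then $M_x=V_{<x}$.}
\end{equation}

Fix a well-order $\lhd$ of $I$ such that $y\lhd x$ whenever $y\in I_{<x}$. Its initial
segments are closed. Call a condition $p$ \emph{determined} if, for each $x\in\dom(p)$,
there is a piece of $\QQ_{x_0}$ into which $p(x)$ is forced by the empty condition.

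\begin{lemma}\label{lem:P}
\begin{enumerate}[(a)]
\item $P$ is ccc and has size $\lambda_9$.
\item For each cell $a$, the map $p\mapsto(p\on I_{<a},\,p\on I_a)$ is a dense embedding of
$P_{\le a}$ into $P_{<a}*Q_a$, where $Q_a$ is the FS product of the $Q_x$ for $x\in I_a$.
\item The determined conditions are dense.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction along $\lhd$. Let $K=\{y:y\lhd x\}$ and assume that $P_K$ is ccc.
Then so is $P_{<x}$, so~\eqref{eq:adm} holds at $x$, and $P_{K\cup\{x\}}$ embeds densely
into $P_K*Q_x$. The forcing $Q_x$ is $\sigma$-linked by Lemma~\ref{lem:iterands}(b). At
limits we take direct limits. So $P$ is an FS ccc iteration. As to the size,
$|I|=\lambda_9$, and by induction there are at most $\lambda_9^{\aleph_0}=\lambda_9$
admissible names at each index.

(b) This is immediate from~\eqref{eq:adm} and the definition of $\le$.

(c) We show by induction along $\lhd$ that the determined conditions are dense in $P_K$
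for each initial segment $K$. Let $x$ be the last index in $\dom(p)$ and
$K=\{y:y\lhd x\}$. Find a determined $r\le p\on K$ in $P_K$ that forces $p(x)$ into a
specific piece $C$. Let $\tau$ be an admissible name for ``$p(x)$ if this is in $C$, and a
fixed ground model element of $C$ otherwise''. Then $r\cup\{(x,\tau)\}$ is determined and
extends $p$.
\end{proof}

\subsection{Bounding small sets}

By Lemma~\ref{lem:P}(b), $P$ adds a $Q_x$-generic filter over $V_{<x}$, and in particular
over $M_x$. If $x$ has type $0$, this gives a Cohen real $c_x\in\omega^\omega$. If $x$ has
type $i\ge1$, then Lemma~\ref{lem:iterands}(a) gives a real $g_x\in Y_i$ that bounds every
$f\in\omega^\omega\cap M_x$.

\begin{lemma}\label{lem:cob}
For $i=1,2,3,4$, $P$ forces $\bb_i\ge\lambda_i$ and $\dd_i\le\lambda_{9-i}$.
\end{lemma}

\begin{proof}
Let $S$ be the set of indices $x$ of type $i$ with $x_n=0$ for all $n\ge1$ outside the
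interval $[i,9-i]$. Then $|S|=\lambda_{9-i}$. Since $P$ is ccc, it is enough to show that
any fewer than $\lambda_i$ countable names for elements of $\omega^\omega$ are forced to be
bounded by a single $g_x$ with $x\in S$.

The union $u$ of their supports has size ${<}\lambda_i$. For $n\in[i,9-i]$, the cardinal
$\lambda_n$ is regular and at least $\lambda_i$. So some $x\in S$ satisfies $x_n>y_n$ for
all $y\in u$ and all these $n$, which include $4$ and $5$. Thus $u\subseteq w_x$.
By~\eqref{eq:memory} the given reals lie in $M_x$, so $g_x$ bounds them.
\end{proof}

\section{Uniform sequences}\label{sec:uniform}

\begin{definition}
Let $i\in\{1,2,3\}$. A sequence $(p_j)_{j\in\omega}$ in $P$ is \emph{$i$-uniform} if:
\begin{itemize}
\item The domains form a $\Delta$-system, with root $\nabla$, say. Altogether they meet
only finitely many of the sets $I_a$.
\item For each $x\in\nabla$, all names $p_j(x)$ are forced into the same piece.
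\item If $x\in\nabla$ has type ${\le}i$, then all names $p_j(x)$ are forced to be equal.
\end{itemize}
(``Forced'' means forced by the empty condition.)
\end{definition}

\subsection{Finitely many conditions}

\begin{lemma}\label{lem:finite}
Let $(p_j)_{j\in\omega}$ be $1$-uniform. Then there is $k\in\omega$ such that each finite
$J\subseteq\omega$ has a subset $J'$ with $|J'|\ge2^{-k}|J|$ for which the $p_j$,
$j\in J'$, have a common extension. If the sequence is $2$-uniform, we can take $k=0$.
\end{lemma}

\begin{proof}
Call $x\in\nabla$ \emph{exceptional} if it has type $2$ and the names $p_j(x)$ are not all
forced to be equal. Let $k$ be the number of exceptional indices.

We may assume $J\neq\emptyset$. We treat the indices in $\bigcup_{j\in J}\dom(p_j)$ in
$\lhd$-increasing order, starting with $J'=J$ and $q=\emptyset$. On arriving at $x$, with
$K=\{y:y\lhd x\}$, we have $J'\subseteq J$ and $q\in P_K$ such that $q\le p_j\on K$ for all
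$j\in J'$. Consider the names $p_j(x)$ for those $j\in J'$ with $x\in\dom(p_j)$.

Assume that $x$ is not exceptional. Then there is at most one such name, or they are all
forced to be equal, or they are forced into one piece of $\QQ_3$ or $\QQ_4$. By
Lemma~\ref{lem:iterands}(b) and~\eqref{eq:adm}, some admissible $\tau$ is forced to be
stronger than all of them. Add $(x,\tau)$ to $q$.

Assume that $x$ is exceptional. Lemma~\ref{lem:iterands}(c), applied in $M_x$, gives a
$B_x$-name $\dot J$ for a subset of $J'$ of size ${>}|J'|/2$, and an admissible $\tau$
that is forced to be stronger than $p_j(x)$ for all $j\in\dot J$. Strengthen $q$ in $P_K$
to decide $\dot J$, replace $J'$ by the decided value, and add $(x,\tau)$ to $q$.

In both cases Facts~\ref{facts:basic}(b) shows that the new $q$ extends
$p_j\on(K\cup\{x\})$ for all $j\in J'$. The set $J'$ shrinks at most $k$ times, each time
by less than half.
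\end{proof}

\subsection{Infinitely many conditions}

To deal with $\bb$ and $\dd$ we have to get infinitely many $p_j$ into the generic filter.
We first record a consequence of mutual genericity.

\begin{lemma}\label{lem:separate}
Let $K$ and $K'$ be closed, and let $X\in V_K$ and $X'\in V_{K'}$ be disjoint subsets of
$\omega$. Then some $Z\in V_{K\cap K'}$ contains $X$ and is disjoint from $X'$.
\end{lemma}

\begin{proof}
Take a $P_K$-name $\dot X$ for $X$, a $P_{K'}$-name $\dot X'$ for $X'$, and
$p\in G\cap P_{K\cup K'}$ forcing that they are disjoint. Let $Z$ be the set of $j$ for
which there is $r\in P_K$ with
\[
r\le p\on K,\qquad r\on K'\in G,\qquad r\forces j\in\dot X .
\]
Then $Z\in V_{K\cap K'}$ and $X\subseteq Z$. Suppose that $j\in X'$ and that $r$ witnesses
$j\in Z$. Pick $r'\in G\cap P_{K'}$ which extends $p\on K'$ and $r\on K'$ and forces
$j\in\dot X'$. By Facts~\ref{facts:basic}(b), $r$ and $r'$ have a common extension, and by
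Facts~\ref{facts:basic}(a) it extends $p$. But it forces $j\in\dot X\cap\dot X'$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:infinite}
If $(p_j)_{j\in\omega}$ is $3$-uniform, then some $q\in P$ forces that $p_j\in G$ for
infinitely many $j$.
\end{lemma}

\begin{proof}
For each cell $a$, let $A_a$ be (the $P_{\le a}$-name for) the set
$\{j: p_j\on I_a\in G\}$. The condition $q$ will have domain $\nabla$. By recursion on $a$
we define $q\on I_a$ and a $P_{\le a}$-name $U_a$ for a nonprincipal ultrafilter on
$\omega$ in $V_{\le a}$, such that:
\begin{enumerate}[(i)]
\item It is forced that $U_b\subseteq U_a$ for all $b<a$.
\item $q\on I_a$ forces $A_a\in U_a$.
\end{enumerate}
This is enough. Let $F$ be the finite set of cells used by the $p_j$, and let $a$ be an
upper bound of $F$. Then $q$ forces that $\bigcap_{b\in F}A_b$ is in $U_a$, and so is
infinite. For $j$ in this set we have $p_j\in G$, by Facts~\ref{facts:basic}(a).

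So fix a cell $a$, and work in $V_{<a}$.

\emph{Claim:} Some nonprincipal ultrafilter $U$ contains $U_b$ for all $b<a$.

\emph{Proof:} This is trivial for $a=(0,0)$. Otherwise, since all $U_b$ contain the
cofinite sets, it suffices to check the finite intersection property of their union. Each
cell ${<}a$ is smaller than $a$ in the first or in the second coordinate. So for finitely
many cells ${<}a$ there are $b,b'<a$ such that each of them is ${\le}b$ or ${\le}b'$.
By~(i) it remains to see that any $X\in U_b$ and $X'\in U_{b'}$ intersect. If they do not,
Lemma~\ref{lem:separate} gives $Z\in V_{\le b\wedge b'}$ with $Z\in U_b$ and
$\omega\setminus Z\in U_{b'}$. This is impossible: $U_{b\wedge b'}$ contains $Z$ or its
complement, and it is included in both $U_b$ and $U_{b'}$. The claim is proved.

Fix a $P_{<a}$-name for such a $U$. For $x\in\nabla\cap I_a$ of type ${\le}3$, set
$q(x)=p_0(x)$. For $x\in\nabla\cap I_a$ of type $4$, let $q(x)$ be a countable name for
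$\lim_U p_j(x)$. It is admissible because $M_x=V_{<a}$, see~\eqref{eq:memory}.

Still in $V_{<a}$, we view $q\on I_a$ and the $p_j\on I_a$ as elements of the product $Q_a$
of Lemma~\ref{lem:P}(b).

\emph{Claim:} $q\on I_a$ forces in $Q_a$ that $A_a$ meets every element of $U$.

\emph{Proof:} Let $r\le q\on I_a$ in $Q_a$ and $X\in U$. For all but finitely many $j$ we
have $\dom(r)\cap\dom(p_j)\subseteq\nabla$. If $x\in\nabla\cap I_a$ has type ${\le}3$, then
$r(x)\le p_j(x)$ for all $j$. If it has type $4$, then $r(x)$ is compatible with $p_j(x)$
for $U$-almost all $j$, by Lemma~\ref{lem:iterands}(d). As $\nabla$ is finite, $r$ is
compatible with $p_j\on I_a$ for some $j\in X$. A common extension forces $j\in X\cap A_a$.
The claim is proved.

Finally, in $V_{\le a}$, let $U_a$ be an ultrafilter that extends $U$, and that contains
$A_a$ in case $A_a$ meets every element of $U$. Then (i) and (ii) hold.
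\end{proof}

\section{The ten values}\label{sec:main}

\subsection{Copying a condition}

\begin{lemma}\label{lem:copy}
Let $i\in\{1,2,3,4\}$ and $n\in\{i,9-i\}$. Let $\dot g$ be a countable name for an element
of $Y_i$, and let $z$ be an index of type $0$ such that $z_n>y_n$ for all
$y\in\supp(\dot g)$. Then $P$ forces $\lnot(c_z\Rel i\dot g)$.
\end{lemma}

\begin{proof}
Set $L=\{x\in I: x_n<z_n\}$. Then $\supp(\dot g)\subseteq L$ and $z\notin L$, and $L$ is
closed under taking twins. Moreover,
\begin{equation}\label{eq:low}
\text{if $x\in L$ has type ${\le}i$, then $w_x\subseteq L$.}
\end{equation}
Indeed, this is trivial for type $0$. If $1\le x_0\le i$, then $x_0\le n\le9-x_0$, so
$y_n\le x_n$ for all $y\in w_x$.

Suppose that $p$ forces $c_z(m)\in T_i(\dot g,m)$ for all $m\ge m_0$. We may assume that
$p$ is determined, and that $p(z)$ names a fixed $s\in\omega^{<\omega}$ of length
$m\ge m_0$. For $j\in\omega$, let $p^j\le p$ result from $p$ by replacing $s$ with
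$s^\frown j$. Then
\[
p^j\forces j\in T_i(\dot g,m).
\]

\emph{Case $i=4$.} Here $n\in\{4,5\}$, so $L$ is closed and $\dot g$ is a $P_L$-name. Some
$r\le p\on L$ in $P_L$ forces $\dot g(m)=j$ for some $j$. Since $p^j\on L=p\on L$, the
condition $r$ is compatible with $p^j$, which forces $\dot g(m)\ne j$. This is a
contradiction.

Now let $i\le3$. Every index has infinitely many twins. So we can choose $\pi_j\in\Gamma$,
for $j\in\omega$, such that each $\pi_j$ fixes $L$ pointwise and the sets
$\pi_j''(\dom(p)\setminus L)$ are pairwise disjoint. Set $p_j=\pi_jp^j$. As
$\pi_j\dot g=\dot g$, we still have
\begin{equation}\label{eq:copies}
p_j\forces j\in T_i(\dot g,m).
\end{equation}
The sequence $(p_j)_{j\in\omega}$ is $i$-uniform: The domains form a $\Delta$-system with
root $\nabla=\dom(p)\cap L$, and they use the same cells as $p$. For $x\in\nabla$ we have
$p_j(x)=\pi_j(p(x))$. Since $\pi_j$ is an automorphism, this name is forced into the same
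piece as $p(x)$. If $x$ has type ${\le}i$, then $\pi_j\in\Gamma_x$ by~\eqref{eq:low}, so
$p_j(x)=p(x)$ is forced, by admissibility.

\emph{Case $i=3$.} By Lemma~\ref{lem:infinite} and~\eqref{eq:copies}, some condition forces
$j\le\dot g(m)$ for infinitely many $j$, which is absurd.

\emph{Case $i=2$.} Choose a finite $J$ with $\bigcup_{j\in J}C^m_j=2^\omega$. By
Lemma~\ref{lem:finite}, the $p_j$ for $j\in J$ have a common extension.
By~\eqref{eq:copies} it forces $\dot g\notin 2^\omega$, which is absurd.

\emph{Case $i=1$.} Apply Lemma~\ref{lem:finite} to a set $J$ with $|J|>2^km$. We get more
than $m$ of the $p_j$ with a common extension. By~\eqref{eq:copies} it forces
$|\dot g(m)|>m$, although $\dot g$ is a slalom.
\end{proof}

\begin{corollary}\label{cor:lcu}
For $i=1,2,3,4$, $P$ forces $\bb_i\le\lambda_i$ and $\dd_i\ge\lambda_{9-i}$.
\end{corollary}

\begin{proof}
Let $n\in\{i,9-i\}$. For each $\alpha<\lambda_n$ fix an index $z$ of type $0$ with
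$z_n=\alpha$, and write $c^n_\alpha$ for $c_z$. Given fewer than $\lambda_n$ countable names
for elements of $Y_i$, some $\alpha<\lambda_n$ exceeds $y_n$ for all $y$ in their supports,
because $\lambda_n$ is regular and uncountable. By Lemma~\ref{lem:copy}, it is forced that
none of these reals bounds $c^n_\alpha$.

For $n=i$ this shows that $\{c^i_\alpha:\alpha<\lambda_i\}$ is not bounded by a single
element of $Y_i$. For $n=9-i$ it shows (as $P$ is ccc) that fewer than $\lambda_{9-i}$
elements of $Y_i$ cannot bound all of $\omega^\omega$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
Under Assumption~\ref{asm}, the forcing $P$ of Definition~\ref{def:P} is ccc and forces
\begin{gather*}
\add(\Nu)=\lambda_1,\quad\cov(\Nu)=\lambda_2,\quad\bb=\lambda_3,\quad\non(\Me)=\lambda_4,\\
\cov(\Me)=\lambda_5,\quad\dd=\lambda_6,\quad\non(\Nu)=\lambda_7,\quad\cof(\Nu)=\lambda_8,
\quad2^{\aleph_0}=\lambda_9 .
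\end{gather*}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:P}(a), $P$ is ccc and there are at most $\lambda_9^{\aleph_0}=\lambda_9$
countable names. The $\lambda_9$ many Cohen reals $c_z$ are forced to be distinct, so
$P$ forces $2^{\aleph_0}=\lambda_9$.

By Lemma~\ref{lem:cob} and Corollary~\ref{cor:lcu}, $P$ forces
$(\bb_i,\dd_i)=(\lambda_i,\lambda_{9-i})$ for $i=1,2,3,4$. By Fact~\ref{fact:classical},
these are the other eight equations.
\end{proof}

For example, over a model of GCH we can take $\lambda_n=\aleph_{n+1}$ and get ten different
values.

\section{Questions}\label{sec:questions}

\begin{enumerate}[(a)]
\item Can other orderings of the ten values be forced in the same way?

Four orderings are compatible with $\non(\Me)\le\cov(\Me)$. One is treated here, a second is
consistent by~\cite{KST,GKMS}, and the remaining two are listed as open in~\cite{anatomy}.
It is easy to change the intervals $[i,9-i]$ in Definition~\ref{def:indices} to fit any of
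them. But the random conditions in the root would then vary along the sequence used for
$\bb$ or for $\dd$. Lemma~\ref{lem:infinite} does not cover this situation, since it takes
limits only at indices with $M_x=V_{<x}$.

\item Can the ultrafilters in Lemma~\ref{lem:infinite} be avoided?

Some use of the shape of the memories seems to be necessary: restrictions of eventually
different forcing to arbitrary submodels can add dominating reals (see~\cite{Pa} and the
discussion in~\cite{BCM}).

\item Which other cardinal characteristics can be given separate values by adding further
types and coordinates to $I$?
\end{enumerate}

\end{document}
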